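# Constant slope models for interval maps without Markov partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobok and Bruin proved that a locally eventually onto, countably Markov interval map with recurrent transition matrix is conjugate to a map of constant slope $e^h$, where $h$ is its topological entropy. We extend recurrence to all continuous mixing interval maps of finite entropy and prove their theorem with no Markov or monotonicity assumption. The model is unique, and for recurrent maps that are only mixing we give an exact criterion for its existence. We deduce that every mixing $C^\infty$ interval map has a constant slope model. We also prove a non-Markov window perturbation theorem, and show that $e^h$ is the infimum of the Lipschitz constants in the conjugacy class of every locally eventually onto map.

## 1. Introduction

Throughout, $I=[0,1]$, $\Omega=(0,1)$, and $f:I\to I$ is continuous and topologically mixing, with topological entropy $h<\infty$. We put $\lambda=e^h$. Intervals are nondegenerate, and an *inner interval* is a compact subinterval of $\Omega$. The map is *leo* (locally eventually onto) if every interval has an iterated image equal to $I$.

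A *model* of $f$ is a map $g=\psi f\psi^{-1}$, where $\psi$ is an increasing homeomorphism of $I$ onto $[a,b]\subset[-\infty,\infty]$. The model

- is *bounded* if $a$ and $b$ are finite;
- is *$t$-Lipschitz* if $g$ is finite and $t$-Lipschitz on $(a,b)$;
- has *constant slope $t$* if it is $t$-Lipschitz and $|g'|=t$ almost everywhere.

We call $f$ *linearizable* if it has a bounded model of constant slope $\lambda$.

A constant slope model is affine on every interval of monotonicity. Hence our definition agrees with that of [BB] when $f$ is *countably piecewise monotone*, that is, monotone on each component of the complement of a closed countable set.

### Previous results

Parry [Par] proved that transitive piecewise monotone maps are linearizable. For countably Markov maps, Bobok [Bo] showed that bounded constant slope models correspond to summable positive eigenvectors of the transition matrix.

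Using the theory of Vere-Jones [VJ], Bobok and Bruin proved that **countably Markov, leo, recurrent maps are linearizable** [BB, Theorem 7]. They also proved that window perturbations of sufficiently large order of a bounded-to-one countably Markov map are linearizable [BB, Theorem 8]. Later work, still under a Markov assumption, treats unbounded models [MR2], uniqueness [Ro], and tame graphs [BBPRV].

For countably piecewise monotone maps that need not be Markov, Misiurewicz and Roth [MR1] reduced the problem to the existence of a nonatomic eigenmeasure, and used this to prove non-existence results.

Bobok and Roth [BR] studied the infimum $\Lambda(f)$ of the Lipschitz constants of bounded models. They proved $\Lambda(f)=e^h$ for piecewise monotone maps, for $C^\infty$ maps, and for countably Markov leo maps. They also showed that equality can fail for mixing maps. An earlier theorem of Bobok (see [BR, §1]) gives, when $f(\Omega)=I$, an $e^h$-Lipschitz monotone extension of $f$, which need not be conjugate to $f$.

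### New results

Let $K$ be an inner interval. An *$n$-crossing* of $K$ is an open interval $C=(u,v)\subset I$ such that
$$f^n(C)=\operatorname{int}K,\qquad \{f^n(u),f^n(v)\}=\partial K .$$
For a compact interval $J$, let $N_n(J,K)$ be the number of $n$-crossings of $K$ contained in $J$. Equivalently, it is the largest number of compact subintervals of $J$ with disjoint interiors whose $f^n$-images contain $K$. For $y\in\Omega$ put
$$p_n(J,y)=\sup\{N_n(J,K):y\in\operatorname{int}K\}.$$

**Definition.** The map $f$ is *recurrent* if $\sum_n\lambda^{-n}N_n(J,K)=\infty$. It is *pointwise recurrent* if $\sum_n\lambda^{-n}p_n(J,y)=\infty$ for every $y\in\Omega$.

Here $J$ and $K$ are inner intervals, and their choice is immaterial (§2). Recurrence implies pointwise recurrence. For elements $i,j$ of a Markov partition, $N_n(i,j)$ is the $(i,j)$ entry of the $n$th power of the transition matrix, whose Perron value is $\lambda$ [BB, Propositions 3 and 8]. So for Markov maps, recurrence has exactly its meaning in [BB].

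**Theorem A.**

1. *If $f$ is pointwise recurrent, then it has a model of constant slope $\lambda$, and every $\lambda$-Lipschitz model has constant slope $\lambda$. If $f$ is also leo, then it is linearizable.*
2. *Let $f$ be recurrent. Fix an inner interval $K$ and put $A_m(J)=\sum_{n=0}^m\lambda^{-n}N_n(J,K)$. The conjugacy $\psi$ to a model of constant slope $\lambda$ is unique up to an affine change of coordinate, and*
$$\frac{|\psi(J)|}{|\psi(K)|}=\lim_{m\to\infty}\frac{A_m(J)}{A_m(K)}\quad\text{for every inner interval }J.$$
*Moreover, $f$ is linearizable if and only if $\sup_m A_m(I)/A_m(K)<\infty$.*

The recurrence assumption cannot simply be dropped, since some leo Markov maps have no constant slope model [BB, §7.2.1], [MR2]. The next result, however, needs no recurrence.

**Theorem B.** *If $f$ is leo, then it has a bounded $s$-Lipschitz model for every $s>e^h$. Thus $\Lambda(f)=e^h$. In particular, a continuous leo interval map is conjugate to a Lipschitz map if and only if its entropy is finite.*

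The remaining theorems have hypotheses that can be checked without counting crossings. Let $\operatorname{mult}(f)$ be the least $M\le\infty$ such that every point of $I$ has a neighbourhood on which $f$ is at most $M$-to-one.

**Theorem C.** *Let $f$ be countably piecewise monotone. If $\operatorname{mult}(f^q)<\lambda^q$ for some $q\ge1$, then $f$ is linearizable. This applies in both of the following cases.*

- **(a)** *The map $f$ agrees with an at most $M$-to-one map outside finitely many compact intervals, is piecewise monotone on each of those intervals, and has $h>\log(M+1)$.*
- **(b)** *The map $f$ is bounded-to-one and is piecewise monotone in a neighbourhood of each periodic point.*

"Piecewise monotone" without qualification means with finitely many pieces. Case (a) removes the Markov assumption from [BB, Theorem 8] and gives an explicit threshold. It contains that theorem because the entropy of a window perturbation tends to infinity with its order, as the proof in [BB] shows. The inequality $\operatorname{mult}(f)<\lambda$ cannot be weakened to $\le$: the map in [BB, §7.3] is at most 5-to-one, has $\lambda=5$, and is not linearizable.

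A *lap* is a component of the open set of points of $\Omega$ near which $f$ is monotone.

**Theorem D.** *Suppose that $f$ has an ergodic measure of maximal entropy for which the laps form a partition (mod 0) of finite entropy. Then $f$ is recurrent.*

*Consequently, every mixing $C^{1+\alpha}$ interval map ($\alpha>0$) with a measure of maximal entropy is linearizable. Its model is unique up to affine rescaling, and is affine with slope $\pm\lambda$ on at most countably many intervals whose union has full length.*

A measure of maximal entropy exists if $f$ is $C^\infty$ [Ne], or if $f$ is $C^r$ with $r>1$ and $h>\frac1r\log\|f'\|_\infty$ [Bu]. So Parry's theorem holds for all mixing $C^\infty$ maps, whatever their critical set.

**Sources of the methods.** The operator $Q$ below extends the operator of [MR1]. Constructing Lipschitz models from potential series follows [BR], and the passage from subeigenvectors to eigenvectors imitates [VJ]. Section 6 uses a device of Patterson [Pat]. Section 7 adapts the Hofbauer–Keller method of lifting measures [Ke].

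## 2. Crossings

Interiors are taken in $\mathbb R$. Mixing and the intermediate value theorem give:

**(M)** For every interval $J$ and every inner interval $K$, we have $K\subset\operatorname{int}f^n(J)$ for all large $n$.

In particular, $f$ is onto, and no iterate of $f$ is constant on an interval.

**Lemma 1.** *Let $K,L$ be inner intervals and $J$ a compact interval.*

1. *The $n$-crossings of $K$ are pairwise disjoint and finite in number. Their maximal length tends to $0$ as $n\to\infty$.*
2. *The map $f^m$ sends each $(m+n)$-crossing of $K$ onto an $n$-crossing, endpoints to endpoints. Each $n$-crossing contained in $f^m(J)$ is the image of an $(m+n)$-crossing contained in $J$.*
3. *$N_{m+n}(J,L)\ge N_m(J,K)\,N_n(K,L)$.*
4. *We have $\lambda>1$. If $J$ is inner, then $N_n(J,K)=O(\lambda^n)$.*

*Proof.* (1) Crossings are components of $f^{-n}(\operatorname{int}K)$, and uniform continuity bounds their number. Divide $I$ into finitely many intervals of length at most $\varepsilon$. By (M), for large $n$ no $n$-crossing contains one of them. So all $n$-crossings have length at most $2\varepsilon$.

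(2) Let $C=(u,v)$ be an $(m+n)$-crossing. The interval $f^m(C)$ is mapped by $f^n$ onto $\operatorname{int}K$. The distinct points $f^m(u),f^m(v)$ lie in its closure but not in it, so they are its endpoints.

Conversely, given an $n$-crossing $D\subset f^m(J)$, choose two points of $J$ at minimal distance that $f^m$ maps to the two endpoints of $D$. The open interval between them is the required crossing.

(3) Apply (2) to the closure of each $m$-crossing of $K$ in $J$.

(4) The closures of the $n$-crossings of $K$ in $K$ form a horseshoe for $f^n$. Hence $N_n(K,K)\le\lambda^n$ [ALM, §4.3]. By (M), $N_n(K,K)\ge2$ for large $n$, so $\lambda>1$. If $f^r(K)\supset J$, then $N_n(J,K)\le N_{n+r}(K,K)\le\lambda^{n+r}$. ∎

For inner intervals $J,J',K,K'$ and large $r$, (M) and Lemma 1(3) give, for all $n$ and $y$,
$$N_n(J,K)\le N_{n+2r}(J',K'),\qquad p_n(J,y)\le p_{n+r}(J',y).\tag{1}$$
So neither notion of recurrence depends on the choice of intervals.

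**Lemma 2.** *The function $p_n(J,\cdot)$ is lower semicontinuous, and $p_n(J,y)=\#(J\cap f^{-n}y)$ for all but countably many $y$.*

*Proof.* Semicontinuity and the inequality $\le$ follow from the definition.

The function $f^n$ has only countably many local extreme values, since each is its maximum or minimum over an interval with rational endpoints. Let $y$ be none of these values, and let $y\notin f^n(\partial J)$. Any $k$ points of $J\cap f^{-n}y$ have disjoint compact interval neighbourhoods in $J$. The $f^n$-images of these neighbourhoods all contain a common neighbourhood of $y$. Hence $p_n(J,y)\ge k$. ∎

## 3. Subconformal measures

We regard Radon measures on $\Omega$ as measures on $I$ with no mass at $0$ or $1$. A nonzero Radon measure $\mu$ on $\Omega$ is *$t$-subconformal* if
$$\mu(\operatorname{int}f(J))\le t\mu(J)\quad\text{for every inner interval }J.$$
Atoms are allowed. By exhaustion, the inequality also holds for open intervals. Iterating it gives
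$$\mu(\operatorname{int}f^n(U))\le t^n\mu(U)\quad\text{for every interval }U.\tag{2}$$
By (M), such a measure has full support. If $f$ is leo, (2) shows that it is finite.

We use the following standard compactness fact. Suppose that $\mu_k(K)\to1$ for one inner interval $K$, and that $\limsup_k\mu_k(L)<\infty$ for every inner interval $L$. Then a subsequence converges vaguely on $\Omega$ to a Radon measure $\mu$. Along it,
$$\mu(U)\le\liminf_k\mu_k(U),\qquad \limsup_k\mu_k(L)\le\mu(L)\tag{3}$$
for open $U\subset\Omega$ and compact $L\subset\Omega$. In particular $\mu\neq0$. The first inequality also holds for integrals over $U$ of a positive continuous function. By (2) and (M), all this applies to normalized $t$-subconformal measures with $t$ bounded.

**Lemma 3.** *Let $\mu$ be $t$-subconformal. If $\mu$ has an atom, then it has a nonperiodic atom. Every nonperiodic atom $y$ satisfies $\sum_nt^{-n}p_n(J,y)<\infty$ for every inner interval $J$.*

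*Proof.* Let $y$ be an atom, and let $J$ be an inner interval on which $f^n-y$ takes both signs. Start with a subinterval at whose endpoints the signs are opposite. Repeatedly cut it at a point of its middle third where $f^n\ne y$, keeping the part with opposite signs at its ends. The resulting intervals shrink to a point $x\in J\cap f^{-n}y$, and (2) gives $\mu\{x\}\ge t^{-n}\mu\{y\}$.

By (M), we can do this in two disjoint intervals with the same $n$. This yields two atoms in $f^{-n}y$. At most one of them is periodic, because $f$ is injective on its set of periodic points.

Now let $y$ be a nonperiodic atom and $J$ any inner interval. If $y\in\operatorname{int}K$, applying (2) to the crossings gives
$$N_n(J,K)\,\mu\{y\}\le t^n\mu(J\cap f^{-n}K).$$
Shrinking $K$ to $y$, we obtain $t^{-n}p_n(J,y)\,\mu\{y\}\le\mu(J\cap f^{-n}y)$. The sets $f^{-n}y$ are pairwise disjoint, so the sum over $n$ is at most $\mu(J)$. ∎

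For a nonatomic Radon measure $\mu$ on $\Omega$ and a Borel set $B\subset I$, define
$$Q^n\mu(B)=\int\#(B\cap f^{-n}y)\,d\mu(y),\qquad Q=Q^1.$$
The integrand is universally measurable, since its superlevel sets are analytic. By monotone convergence, $Q^n\mu$ is a nonatomic measure, and $Q(Q^n\mu)=Q^{n+1}\mu$ whenever $Q^n\mu$ is Radon. Lemma 2 gives
$$Q^n\mu(J)=\int p_n(J,y)\,d\mu(y).\tag{4}$$

Models, up to translation, correspond to nonatomic Radon measures of full support on $\Omega$, through the formula $\mu([x,y])=\psi(y)-\psi(x)$.

**Lemma 4.** *A nonzero nonatomic Radon measure $\mu$ is $t$-subconformal if and only if $Q\mu\le t\mu$. Such measures correspond exactly to $t$-Lipschitz models. The model has constant slope $t$ if and only if $Q\mu=t\mu$, and it is bounded if and only if $\mu$ is finite.*

*Proof.* Divide an inner interval $J$ into $2^k$ equal intervals $J_{k,i}$. For all but countably many $y$, the sums $\sum_i\mathbf 1_{f(J_{k,i})}(y)$ increase to $\#(J\cap f^{-1}y)$. Hence
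$$\mu(f(J))\le Q\mu(J)=\lim_k\sum_i\mu(f(J_{k,i})).$$
This proves the first assertion.

In the coordinate $\psi$, subconformality says that $|g(J')|\le t|J'|$ for compact intervals $J'\subset(a,b)$. This means that $g$ is finite and $t$-Lipschitz on $(a,b)$. The limit above is then the variation of $g$ on $\psi(J)$, which equals $\int_{\psi(J)}|g'|$. The remaining assertions follow. ∎

We call a nonzero nonatomic Radon measure *conformal* if $Q\mu=\lambda\mu$.

## 4. Existence: Theorems A(1) and B

Limits of counting measures on crossings are subconformal, but may have atoms. The next proposition removes the atoms from a prescribed countable set by weighting the crossings.

**Proposition 5.** *Let $t>\lambda$, and let $Y\subset\Omega$ be a countable set of nonperiodic points. There is a $t$-subconformal measure $\mu$ with $\mu(Y)=0$.*

*Proof.* Fix an inner interval $K$ and $\varepsilon>0$ with $\lambda e^\varepsilon<t$.

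*Step 1.* Let $\varphi\ge0$ be continuous on $I$. Assume that for some constant $c$,
$$\sum_{i=1}^n\varphi(f^ix)\le\varepsilon n+c\quad\text{for all }x\text{ and }n.\tag{5}$$
We construct a nonzero Radon measure $\mu$ such that
$$\int_{\operatorname{int}f(J)}e^\varphi\,d\mu\le t\mu(J)\quad\text{for every inner interval }J.\tag{6}$$

By Lemma 1(2) and induction on $n$, we can choose a point $x_{n,C}$ in each $n$-crossing $C$ of $K$ so that $f(x_{n+1,C})=x_{n,f(C)}$. Put
$$\sigma_n=\sum_C\exp\Big(\sum_{i=1}^n\varphi(f^ix_{n,C})\Big)\delta_{x_{n,C}},\qquad \omega_k=\sum_{n\ge k}t^{-n}\sigma_n .$$
For large $n$, the $n$-crossings that meet a given inner interval $L$ lie in a fixed, slightly larger inner interval. So $\sigma_n(L)=O(\lambda^ne^{\varepsilon n})$, and $\omega_k$ is Radon. By (M), $\omega_k(K)>0$.

Suppose that $J,L$ are inner intervals with $L\subset\operatorname{int}f^r(J)$, where $r\ge1$. For large $n$, every $n$-crossing $D$ that meets $L$ lies in $f^r(J)$. It is therefore the image of an $(n+r)$-crossing in $J$, whose weight is at least $e^{\varphi(x_{n,D})}$ times the weight of $D$. Thus $\int_Le^\varphi d\sigma_n\le\sigma_{n+r}(J)$. Summing over $n$, we get
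$$\int_Le^\varphi\,d\omega_k\le t^r\omega_k(J)\quad\text{for all large }k.\tag{7}$$

Taking $J=K$ in (7) shows that the measures $\omega_k/\omega_k(K)$ have a nonzero vague limit point $\mu$. Taking $r=1$ and using (3) gives $\int_{\operatorname{int}L}e^\varphi d\mu\le t\mu(J)$. Letting $L$ exhaust $\operatorname{int}f(J)$ proves (6).

*Step 2.* If $Y$ is empty, take $\varphi=0$. Otherwise list $Y$ as $y_1,y_2,\dots$, repeating each point infinitely often. Choose positive integers $R_j$ with $\sum_j1/R_j\le\varepsilon$.

Since $y_j$ is not periodic, it has a neighbourhood $V_j$ with $f^i(V_j)\cap V_j=\emptyset$ for $1\le i<R_j$. An orbit segment of length $n$ visits $V_j$ at most $n/R_j+1$ times. Choose a continuous $\varphi_j:I\to[0,1]$ that vanishes outside $V_j$ and has $\varphi_j(y_j)=1$. Then $\Phi_k=\varphi_1+\dots+\varphi_k$ satisfies (5) with $c=k$.

Let $\mu_k$ satisfy (6) for $\Phi_k$, normalized by $\mu_k(K)=1$. These measures are $t$-subconformal, so they have a nonzero vague limit point $\mu$. Since $\Phi_k$ increases with $k$, the measure $\mu$ satisfies (6) for every $\Phi_j$. In particular, it is $t$-subconformal.

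Let $y\in Y$. Since $f$ is onto, $y\in\operatorname{int}f(J)$ for some inner interval $J$. Then $e^{\Phi_j(y)}\mu\{y\}\le t\mu(J)$ for all $j$. As $\Phi_j(y)\to\infty$, we conclude that $\mu\{y\}=0$. ∎

**Proof of Theorem A(1).** Take normalized $t$-subconformal measures and let $t\downarrow\lambda$. By (3), a vague limit point is $\lambda$-subconformal.

We claim that, when $f$ is pointwise recurrent, *every* $\lambda$-subconformal measure $\mu$ is conformal. By Lemma 3, $\mu$ has no atoms. By Lemma 4, $\zeta=\lambda\mu-Q\mu$ is a nonnegative nonatomic Radon measure. Telescoping gives
$$\sum_{n<m}\lambda^{-n-1}Q^n\zeta=\mu-\lambda^{-m}Q^m\mu\le\mu .$$
Evaluating on an inner interval $K$ and using (4), we find
$$\int\sum_{n\ge0}\lambda^{-n}p_n(K,y)\,d\zeta(y)\le\lambda\mu(K)<\infty .$$
The integrand is infinite everywhere, so $\zeta=0$. This proves the claim.

If $f$ is leo, then $\mu$ is finite by (2). Lemma 4 now gives all the assertions. ∎

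**Proposition 6.** *For every $s>\lambda$ there is a nonatomic $s$-subconformal measure.*

*Proof.* Fix an inner interval $K$. Put
$$G(y)=\sum_ns^{-n}p_n(K,y),\qquad Y=\{y\in\Omega:G(y)<\infty\}.$$

Suppose first that $Y$ is countable. Apply Proposition 5, with $t=s$, to the nonperiodic points of $Y$. By Lemma 3, the resulting measure has no atoms at all.

Now suppose that $Y$ is uncountable. Then for some inner interval $L$ and some $c$, the set $\{y\in L:G(y)\le c\}$ is uncountable. It is compact by Lemma 2, so it carries a nonatomic probability measure $\nu$. Put
$$\mu=\sum_{n\ge0}s^{-n}Q^n\nu .$$
This measure is nonatomic. By (1) and (4), each inner interval $J$ satisfies $\mu(J)\le s^rc$ for some $r=r(J)$. Finally, $Q\mu=s(\mu-\nu)\le s\mu$. ∎

**Proof of Theorem B.** If $f$ is leo, the measure of Proposition 6 is finite, so it gives a bounded $s$-Lipschitz model. Conversely, an $s$-Lipschitz map of a compact interval has entropy at most $\max(0,\log s)$ [KH]. ∎

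## 5. Uniqueness and boundedness: Theorem A(2)

Let $f$ be recurrent, so that $a_m:=A_m(K)\to\infty$. All crossings in this section are crossings of $K$.

**A reference measure.** With the points $x_{n,C}$ of §4, put
$$\eta_m=\frac1{a_m}\sum_{n=0}^m\lambda^{-n}\sum_C\delta_{x_{n,C}} .$$
At most two $n$-crossings meet a compact interval $J$ without lying in it. Since $\lambda>1$, it follows that $\eta_m(J)-A_m(J)/a_m\to0$.

If $J,L$ are inner intervals and $L\subset f^r(J)$, Lemma 1 gives
$$A_m(L)\le\lambda^rA_{m+r}(J)=\lambda^rA_m(J)+O(1).$$
Taking $J=K$ shows that $(\eta_m)$ is vaguely relatively compact. Taking $r=1$ shows that each limit point $\eta$ is $\lambda$-subconformal. By the claim in §4, $\eta$ is conformal, and in particular nonatomic. So along the corresponding subsequence,
$$A_m(J)/a_m\to\eta(J)\quad\text{for every inner interval }J.\tag{8}$$
In particular $\eta(K)=1$. Fix such an $\eta$.

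**Marked points.** For each $n$-crossing $C$ and each $y\in\operatorname{int}K$, mark the smallest and the largest point of the nonempty compact set $C\cap f^{-n}y$. Let $E_n$ be the set of all points so marked.

The set $E_n$ is Borel. Indeed, $x\in C=(u,v)$ is a smallest point exactly when $f^n(x)\notin f^n([u,x-1/k])$ for all $k$, and each of these conditions is open. Largest points are treated in the same way.

For a compact interval $J\subset I$ and $y\in\operatorname{int}K$, we have
$$N_n(J,K)\le\#(J\cap E_n\cap f^{-n}y)\le b_n(J):=2N_n(J,K)+4.\tag{9}$$
We also have
$$f^n(E_{n+k})\subset E_k.\tag{10}$$
To see this, let $x$ be marked in an $(n+k)$-crossing $C$, and put $y=f^{n+k}(x)$. For some endpoint $u$ of $C$, the function $f^{n+k}$ omits $y$ strictly between $u$ and $x$. By the intermediate value theorem, $f^k$ omits $y$ strictly between $f^n(u)$ and $f^n(x)$. Since $f^n(u)$ is an endpoint of the $k$-crossing $f^n(C)$, the point $f^n(x)$ is marked.

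**Two moment estimates.** Let $\mu$ be any conformal measure, normalized by $\mu(K)=1$. From $\mu=\lambda^{-n}Q^n\mu$, (9) and (10), we obtain
$$\mu(J\cap E_n)\ge\lambda^{-n}N_n(J,K)$$
and
$$\mu(J\cap E_n\cap E_{n+k})\le\lambda^{-n}b_n(J)\,\mu(K\cap E_k)\le\lambda^{-n-k}b_n(J)\,b_k(K).$$
Put $X_m=\sum_{n=0}^m\mathbf 1_{E_n}$ and $c=4\lambda/(\lambda-1)$. Then, for every compact interval $J\subset I$,
$$\int_JX_m\,d\mu\ge A_m(J),\qquad \int_JX_m^2\,d\mu\le2\,(2A_m(J)+c)(2a_m+c).\tag{11}$$

In particular, $X_m/a_m$ is bounded in $L^2(\mu|_K)$. Let $w$ be a weak limit point along the subsequence in (8). By (8) and (11), $\eta(J)\le\int_Jw\,d\mu$ for all compact intervals $J\subset K$. Therefore
$$\eta|_K\ll\mu\quad\text{for every conformal measure }\mu.\tag{12}$$

**Uniqueness.** Let $\mu_1,\mu_2$ be conformal with $\mu_1(K)=\mu_2(K)=1$. Let $\mu_0=\mu_1\wedge\mu_2$ be their infimum in the lattice of measures. Then $Q\mu_0\le\lambda\mu_i$ for $i=1,2$, so $Q\mu_0\le\lambda\mu_0$. By the claim in §4, $Q\mu_0=\lambda\mu_0$.

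Each of the mutually singular measures $\mu_1-\mu_0$ and $\mu_2-\mu_0$ is therefore zero or conformal. By (12), they cannot both be conformal, so one of them is zero. They give the same mass to $K$, and conformal measures have full support, so both are zero. Hence $\mu_1=\mu_2$.

It follows that all limit points of $(\eta_m)$ equal the unique normalized conformal measure $\mu$. So (8) holds along the whole sequence, which is the stated formula for $\psi$.

**Boundedness.** By (8), $\mu(\Omega)\le\liminf_m A_m(I)/a_m$. Conversely, suppose that $\mu(\Omega)<\infty$. The Cauchy–Schwarz inequality and (11) with $J=I$ give
$$A_m(I)^2\le2\mu(\Omega)\,(2A_m(I)+c)(2a_m+c).$$
Since $A_m(I)\ge a_m\to\infty$, we obtain $\limsup_m A_m(I)/a_m\le8\mu(\Omega)$. ∎

## 6. Small local multiplicity: Theorem C

First suppose that $M=\operatorname{mult}(f)<\lambda$. We write $\|\cdot\|$ for the total variation norm.

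*Step 1: growth of preimages.* Choose $\delta>0$ so small that $f$ is at most $M$-to-one on each of $V_0=[0,\delta)$ and $V_1=(1-\delta,1]$, and each $f(V_i)$ meets at most one of these two sets. Put $K=[\delta,1-\delta]$.

An orbit segment of given length that avoids $K$ has one of at most two itineraries through $V_0,V_1$. So for any $z$ there are at most $2M^j$ points $x$ with $f^j(x)=z$ and $x,\dots,f^{j-1}(x)\notin K$. Classifying preimages by their first visit to $K$, we get
$$\#f^{-n}y\le\sum_{j=0}^n2M^j\,\#(K\cap f^{-(n-j)}y)\qquad(y\in K).$$

Fix $s>\lambda$, and let $\nu$ be the restriction to $K$ of the measure given by Proposition 6. Integrating the last inequality yields $\|Q^n\nu\|\le2(n+1)s^n\nu(K)$. Hence
$$\rho:=\limsup_n\|Q^n\nu\|^{1/n}\le s.$$
For $t>\rho$, the finite measure $\sum_nt^{-n}Q^n\nu$ gives a bounded $t$-Lipschitz model, so $t\ge\lambda$. Thus $\lambda\le\rho\le s$.

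*Step 2: approximate eigenmeasures.* There is a positive nondecreasing sequence $(\beta_n)$ with
$$\beta_{n-1}/\beta_n\to1,\qquad \sum_n\beta_n\rho^{-n}\|Q^n\nu\|=\infty .$$
To construct it, for $j=1,2,\dots$ in turn, let $\beta_n$ grow by the factor $e^{1/j}$ at each step until a new term of the series exceeds $1$. This eventually happens, by the definition of $\rho$.

For $t>\rho$, the measure $\omega_t=\sum_n\beta_nt^{-n}Q^n\nu$ is finite, and $\|\omega_t\|\to\infty$ as $t\downarrow\rho$. With $\beta_{-1}=0$,
$$t\omega_t-Q\omega_t=t\sum_{n\ge0}(\beta_n-\beta_{n-1})t^{-n}Q^n\nu .$$
The right side has norm $o(\|\omega_t\|)$ as $t\downarrow\rho$. Since $s$ can be taken arbitrarily close to $\lambda$, there are nonatomic probability measures $\mu_k$ with $\|Q\mu_k-\lambda\mu_k\|\to0$. Passing to a subsequence, we may assume that they converge weakly on $I$ to a probability measure $\mu$.

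*Step 3: the limit is conformal.* Let $x\in I$. Let $J$ be a compact interval that is a neighbourhood of $x$ in $I$ and on which $f$ is at most $M$-to-one. Then
$$\lambda\mu\{x\}\le\liminf_kQ\mu_k(J)\le M\limsup_k\mu_k(f(J))\le M\mu(f(J)).$$
Shrinking $J$ gives $\lambda\mu\{x\}\le M\mu\{f(x)\}$. For an atom of largest mass this contradicts $M<\lambda$. So $\mu$ is nonatomic.

For a compact interval $J$ contained in a lap, we now have
$$Q\mu(J)=\mu(f(J))=\lim_k\mu_k(f(J))=\lim_kQ\mu_k(J)=\lambda\mu(J).$$
The laps cover all but countably many points, so $Q\mu=\lambda\mu$. By Lemma 4, $f$ is linearizable.

*Step 4: iterates.* Suppose that $\operatorname{mult}(f^q)<\lambda^q$. The map $f^q$ is mixing and has entropy $qh$. It is countably piecewise monotone, because $f$-preimages of closed countable sets are closed and countable. By Steps 1–3, there is a nonatomic probability measure $\mu'$ with $Q^q\mu'=\lambda^q\mu'$.

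Since $f$ is onto, $\|Q^j\mu'\|\le\|Q^q\mu'\|<\infty$ for $j<q$. Therefore $\sum_{j=0}^{q-1}\lambda^{-j}Q^j\mu'$ is a finite conformal measure for $f$.

*Case (a).* Here $\operatorname{mult}(f)\le M+1<\lambda$.

*Case (b).* Let $f$ be at most $B$-to-one. Let $P$ be the set of points that have no neighbourhood on which $f$ is piecewise monotone. This set is closed and countable, and contains no periodic point. Atoms of invariant probability measures are periodic, so every such measure gives $P$ mass zero.

Let $v_q$ be the largest number of visits to $P$ by an orbit segment of length $q$. Then $v_q=o(q)$, since otherwise a weak limit of empirical measures would be invariant and would charge $P$.

Along a block of an orbit that avoids $P$, the corresponding iterate is piecewise monotone near the initial point, hence locally at most two-to-one there. Splitting orbit segments at their visits to $P$ gives $\operatorname{mult}(f^q)\le2(2B)^{v_q}$. This is less than $\lambda^q$ for large $q$. ∎

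## 7. Measures of maximal entropy: Theorem D

Let $\nu$ be the given measure. It is nonatomic, being ergodic with entropy $h>0$. Let $\xi$ be the partition into laps, and put $\xi_n=\bigvee_{i=0}^{n-1}f^{-i}\xi$. We write $\xi_n(x)$ for the element containing $x$.

The elements of $\xi_n$ are open intervals on which $f^n$ is strictly monotone. Since $f$ fails to be monotone on some inner interval, the argument of Lemma 1(1) shows that their maximal length tends to $0$. So $\xi$ is a generator.

Let $(F,\hat\nu)$ be the natural extension: $F$ is the shift on two-sided orbits $\hat x=(x_i)_{i\in\mathbb Z}$. We discard invariant null sets as needed.

*Step 1: inverse branches on a fixed interval.* The sets
$$W_n(\hat x)=f^n(\xi_n(x_{-n}))$$
form a decreasing sequence of open intervals containing $x_0$. We claim that this sequence is almost surely eventually constant.

If $\xi_n(x_{-n})$ shares no endpoint with the lap $\xi(x_{-n})$, then $f$ maps it onto $\xi_{n-1}(x_{-n+1})$, and so $W_n=W_{n-1}$.

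Fix $0<\varepsilon<h/2$. Almost surely, for all large $n$,
$$\nu(\xi(x_{-n}))\ge e^{-\varepsilon n},\qquad \nu(\xi_n(x_{-n}))\le e^{-(h-\varepsilon)n}.\tag{13}$$
The first inequality follows from the integrability of $-\log\nu(\xi(\cdot))$. The second is the Shannon–McMillan–Breiman theorem for $F^{-1}$, which holds for countable partitions of finite entropy [Ch].

At most $e^{\varepsilon n}$ laps have measure at least $e^{-\varepsilon n}$. Each contains at most two elements of $\xi_n$ that share an endpoint with it. So the event that (13) holds and $W_n\ne W_{n-1}$ has measure at most $2e^{-(h-2\varepsilon)n}$. The Borel–Cantelli lemma proves the claim.

Thus $W(\hat x)=\bigcap_nW_n(\hat x)$ is an open interval containing $x_0$. The definitions give $W_{n+k}(F^n\hat x)=f^n(\xi_n(x_0)\cap W_k(\hat x))$, and hence
$$W(F^n\hat x)=f^n\big(\xi_n(x_0)\cap W(\hat x)\big).\tag{14}$$

*Step 2: disjoint return branches.* By (M), periodic points are dense. Choose an increasing sequence of finite unions of periodic orbits whose union is dense. The intervals $K$ between consecutive points of these finite sets form a countable family, and each satisfies
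$$f^n(\partial K)\cap\operatorname{int}K=\emptyset\qquad(n\ge0).\tag{15}$$
Almost every point lies in the interior of arbitrarily short inner intervals from this family. So for one such $K$, the set
$$\Gamma=\{\hat x:\ x_0\in\operatorname{int}K\subset W(\hat x)\}$$
has positive measure.

By (15), an $n$-crossing of $K$ contains no endpoint of a crossing of order at most $n$. So if two crossings meet, the one of higher order lies in the other. This includes $\operatorname{int}K$, which is the crossing of order $0$.

Let $\hat x\in\Gamma$ have first return time $\tau$ to $\Gamma$. By (14), $f^\tau(\xi_\tau(x_0))\supset\operatorname{int}K$. Therefore
$$C=\xi_\tau(x_0)\cap f^{-\tau}(\operatorname{int}K)$$
is a $\tau$-crossing. It contains $x_0$, so it lies in $K$. Let $(C_j,\tau_j)$ list the distinct pairs obtained in this way.

The intervals $C_j$ are pairwise disjoint. Indeed, suppose that $C_i$ meets $C_j$ and $\tau_i\le\tau_j$, so that $C_j\subset C_i$. Take $\hat x\in\Gamma$ giving the pair $(C_j,\tau_j)$. Then
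$$x_0\in C_i\subset\xi_{\tau_i}(x_0)\cap W(\hat x),$$
and (14) shows that $F^{\tau_i}\hat x\in\Gamma$. Hence $\tau_i=\tau_j$, and then $C_i=C_j$.

*Step 3: recurrence.* The conditions $x_0\in C_j$ partition $\Gamma$. Let $\pi_j$ be the normalized measures of the parts.

This partition is a generator for the first return map. Indeed, the forward itinerary determines every $\xi_n(x_0)$, and hence $x_0$. So the two-sided itinerary determines $\hat x$. The formulas of Kac and Abramov now give
$$h\sum_j\pi_j\tau_j=\frac{h}{\hat\nu(\Gamma)}\le-\sum_j\pi_j\log\pi_j .$$
Put $\theta=\sum_j\lambda^{-\tau_j}$. If $\theta<\infty$, Gibbs' inequality bounds the right side by $h\sum_j\pi_j\tau_j+\log\theta$. Hence $\theta\ge1$.

By Lemma 1(2) and the disjointness of the $C_j$,
$$N_n(K,K)\ge\sum_{j:\,\tau_j\le n}N_{n-\tau_j}(K,K)\qquad(n\ge1).$$
So $A=\sum_{n\ge0}\lambda^{-n}N_n(K,K)$ satisfies $A\ge1+\theta A$. This forces $A=\infty$, and $f$ is recurrent.

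*Step 4: smooth maps satisfy the hypothesis.* Let $f$ be $C^{1+\alpha}$ with a measure of maximal entropy $\nu$. Passing to an ergodic component, we may assume that $\nu$ is ergodic. Ruelle's inequality [Ru] gives $\int\log|f'|\,d\nu\ge h>0$. So $\log|f'|$ is integrable, and the laps have full measure.

Each lap $Z$ has an endpoint in $\Omega$, and $f'$ vanishes there. Thus $|f'|\le H|Z|^\alpha$ on $Z$, where $H$ is a Hölder constant for $f'$. Since $\sum_Z|Z|\le1$, Gibbs' inequality yields
$$-\sum_Z\nu(Z)\log\nu(Z)\le-\sum_Z\nu(Z)\log|Z|<\infty .$$
Hence $f$ is recurrent.

*Step 5: the model of a smooth map.* Mixing $C^1$ interval maps are known to be leo; we include the short argument. If both $0$ and $1$ have iterated preimages in $\Omega$, then $f$ is leo by (M). Otherwise, by symmetry, all iterated preimages of $0$ are endpoints. Since $f$ is onto, either $f^{-1}(0)=\{0\}$, or $f^{-1}(0)=\{1\}$ and $f^{-1}(1)=\{0\}$. In both cases $T=f^2$ has $T^{-1}(0)=\{0\}$.

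If $T'(0)=0$, then a short interval $[0,\varepsilon]$ is $T$-invariant. If $T'(0)>0$, then $T$ increases on some $[0,\delta]$. For $0<\varepsilon<\min\{\delta,\min_{[\delta,1]}T\}$, either $[0,\varepsilon]$ or $[\varepsilon,1]$ is then $T$-invariant, according to the sign of $T(\varepsilon)-\varepsilon$. Each case contradicts mixing.

So $f$ is leo and recurrent. By Theorem A it is linearizable, with a unique model. Let $\mu$ be the corresponding conformal measure. It remains to show that the laps have full $\mu$-measure.

The map $f^{\tau_j}$ sends $C_j$ bijectively onto $\operatorname{int}K$. Hence $\sum_j\mu(C_j)=\theta\mu(K)\ge\mu(K)$, and the $C_j$ fill $K$ up to a null set. The identity $Q\mu=\lambda\mu$ shows that images and preimages of null sets are null. Consequently, $\mu$-almost every point of $K$ has its whole forward orbit in the union of the laps. Since $f^r(K)=I$ for some $r$, the laps have full $\mu$-measure. The model is affine with slope $\pm\lambda$ on the $\psi$-image of each lap. ∎
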